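\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Equilibria of counter-rotating vortices]{Equilibria of counter-rotating point vortices\\ on curved surfaces and in rotating containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We look for equilibria of $N$ point vortices of alternating strengths $\pm1$ on a compact surface without symmetry. For $N\ge5$ these strengths are resonant: three vortices and one antivortex can collapse with bounded energy, and the known existence theorems do not apply. We combine a min-max scheme for a perturbed Hamiltonian with a second order analysis of the collapse. This gives equilibria for all $N\le10$ whenever the Gauss curvature does not vanish ($N$ even if the surface is closed), and in every smooth planar domain rotating with nonzero angular velocity. On closed surfaces we also compute their total index. No genericity is assumed. The case of a planar domain at rest, and the case $N\ge11$, are not settled here.
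\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a smooth compact connected oriented surface, possibly with boundary, and let $K$ be its Gauss curvature. Put $\theta=1/|\Sigma|$ if $\Sigma$ is closed and $\theta=0$ otherwise. The Green function $G$ solves
$$-\Delta_gG(\cdot,y)=\delta_y-\theta,$$
with zero mean in the first case and zero boundary values in the second. The Robin function is
$$R(x)=\lim_{y\to x}\Big(G(x,y)+\frac1{2\pi}\log d_g(x,y)\Big).$$
A classical question in fluid dynamics is whether $N$ point vortices of given strengths $\G_1,\dots,\G_N$ can be placed in equilibrium. As in \cite{ABF,BPW,DE}, an \emph{equilibrium} is a critical point of the Kirchhoff--Routh function
\begin{equation}\label{KR}
H_{KR}(x)=\sum_{i=1}^N\G_i^2R(x_i)+\sum_{i\ne j}\G_i\G_jG(x_i,x_j)
\end{equation}
on the configuration space
$$\F=\big\{x\in(\Sigma\setminus\partial\Sigma)^N\ \big|\ x_i\ne x_j\text{ for }i\ne j\big\}.$$
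These critical points also locate the peaks of concentrating solutions of Liouville and sinh-Poisson equations.

For equal strengths in a planar domain the answer depends on the domain. Equilibria exist for every $N$ if the domain has a hole \cite{DKM}. They do not exist for $N\ge2$ if it is convex \cite{GT}, or belongs to the larger classes of \cite{BT}.

We are interested in the model case of counter-rotating vortices, $\G_i=(-1)^i$, for which $H_{KR}$ is unbounded both above and below. In planar domains Bartolucci and Pistoia \cite{BaP} treated $N=2$. Bartsch, Pistoia and Weth \cite{BPW} treated every $N$ when the domain has an axis of symmetry, and $N=3,4$ in general; the latter proof was completed and extended in \cite{BP}. For larger $N$ without symmetry, the closest results are those of Kuhl \cite{Ku} for planar domains and of Ahmedou, Bartsch and Fiernkranz \cite{ABF} for closed surfaces other than the sphere and the projective plane. Both require the \emph{non-resonance condition}
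\begin{equation}\label{nonres}
\sum_{i,j\in C,\ i<j}\G_i\G_j\ne0\qquad\text{for all }C\subset\{1,\dots,N\},\ |C|\ge2.
\end{equation}
In the model case \eqref{nonres} fails for every $N\ge5$, because of the subsets with strengths $(1,1,1,-1)$. The obstruction is genuine. An equilateral triangle of vortices with an antivortex at its centre is an equilibrium in the plane, and it can be shrunk to a point without changing its energy. To our knowledge no existence theorem without symmetry covers $N\ge5$.

We show that curvature removes this obstruction. Following the notion in \cite{Li}, we call a compact set $\mathcal C\subset\F$ \emph{stable} for a function $H$ if, for every open $\mathcal U$ with $\mathcal C\subset\mathcal U\Subset\F$, every $F\in C^1(\F)$ sufficiently close to $H$ in $C^1(\overline{\mathcal U})$ has a critical point in $\mathcal U$. Throughout the paper $N\ge3$.

\begin{theorem}\label{thm:curved}
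Assume that $K$ does not vanish in the interior of $\Sigma$. Let $N\le10$ and $\G_i=(-1)^i$, with $N$ even if $\Sigma$ is closed. Then the set of critical points of $H_{KR}$ is nonempty, compact and stable.
\end{theorem}

In the plane a background vorticity plays the role of the curvature.

\begin{theorem}\label{thm:rot}
Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and let $\psi_0\in C^2(\overline\Omega)$ satisfy $\Delta\psi_0\ne0$ in $\Omega$. Let $N\le10$ and $\G_i=(-1)^i$. Then the set of critical points of
$$H_{KR}(x)+2\sum_{i=1}^N\G_i\psi_0(x_i)$$
is nonempty, compact and stable.
\end{theorem}

On closed surfaces the equilibria can be counted.

\begin{theorem}\label{thm:count}
Let $\Sigma$ be closed, with $K<0$ and Euler characteristic $\chi$. Let $N=2n\le10$ and $\G_i=(-1)^i$. Then the total index of $\nabla H_{KR}$ is $\chi(\chi-1)\cdots(\chi-N+1)$. If all equilibria are nondegenerate, there are at least
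$$\frac{|\chi(\chi-1)\cdots(\chi-N+1)|}{(n!)^2}$$
of them, not counting relabellings of equal vortices.
\end{theorem}

\begin{example}
Theorem \ref{thm:curved} applies to every smooth basin on the round sphere, every smooth bounded domain of the hyperbolic plane, every ovaloid and every closed orientable hyperbolic surface. Theorem \ref{thm:rot} with $\Delta\psi_0=2\omega$ and $\psi_0|_{\partial\Omega}=0$ describes a container of arbitrary shape rotating with any angular velocity $\omega\ne0$. In genus two, for five vortices and five antivortices, the bound in Theorem \ref{thm:count} is $2772$.
\end{example}

\begin{remark}\label{rem:limits}
These results fall short of the full problem of \cite{BPW} in two respects. They say nothing about a planar domain with $\psi_0=0$, although the curvature or the rotation may be arbitrarily small. They also stop at ten alternating vortices, for the reason given in Remark \ref{rem:eleven}. If $\Sigma$ is not simply connected, Theorem \ref{thm:general} does allow any number of vortices together with one or two antivortices.
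\end{remark}

The proof perturbs the interaction between vortices of equal sign, so as to destroy the resonance, and finds a critical point of the perturbed function by min-max. The linking arguments adapt those of \cite{ABF,BPW,DDI,DE,DKM,Ku}. Testing a perturbed critical point equation against the dilation of a cluster is the compactness device of \cite{BP,DE} and \cite[Section 4.3]{DDI}. There it is used at leading order, and resonant parameters are excluded.

The new step is to expand this identity to second order at a resonant cluster. Two further moment identities, of the kind familiar for vortex crystals \cite{Aref}, show that only a Laplacian survives in the expansion. If the perturbation is given the opposite sign, the cluster cannot form. A Laplacian plays a comparable part in the blow-up analysis of Liouville equations \cite{CL,WZ}.

Section \ref{sec:approx} introduces a weighted Hamiltonian and its perturbation, and states the two main propositions. Section \ref{sec:general} derives from them a general existence theorem, which contains Theorems \ref{thm:curved} and \ref{thm:rot}. The propositions are proved in Section \ref{sec:minmax}. The index is computed in Section \ref{sec:more}.

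\section{The approximating problem}\label{sec:approx}

From now on $\G_i\in\{+1,-1\}$. Let $a$ and $b$ be the numbers of positive and negative strengths. Given $V_+,V_-\in C^2(\Sigma)$, we consider
\begin{equation}\label{H}
H(x)=H_{KR}(x)+\sum_{i=1}^NV_{\G_i}(x_i)
\end{equation}
and the two functions
\begin{equation}\label{kappa}
\kappa_\sigma=\Delta_gV_\sigma-\frac K{2\pi}+2\sigma\theta\,(a-b),\qquad\sigma=\pm1.
\end{equation}
Our hypotheses are:
\begin{enumerate}
\item[(H1)] $\max\{a,b\}\le5$ or $\min\{a,b\}\le2$;
\item[(H2)] neither $\kappa_+$ nor $\kappa_-$ vanishes at any interior point of $\Sigma$;
\item[(H3)] if $\Sigma$ is a disc then $|a-b|\le1$, and if $\Sigma$ is a sphere then $a=b$.
\end{enumerate}
By (H2) the signs $s_\sigma=-\operatorname{sign}\kappa_\sigma$ are constant. For $t\ge0$ we define
$$c^t_{ij}=\begin{cases}1+ts_\sigma&\text{if }\G_i=\G_j=\sigma,\\-1&\text{if }\G_i\ne\G_j,\end{cases}$$
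$$H_t(x)=\sum_i\big(R(x_i)+V_{\G_i}(x_i)\big)+\sum_{i\ne j}c^t_{ij}G(x_i,x_j),$$
so that $H_0=H$. For a symmetric matrix $c$ and $C\subset\{1,\dots,N\}$ we write $L_C(c)=\sum_{i,j\in C,\,i<j}c_{ij}$.

\begin{lemma}\label{lem:res}
Assume {\rm(H1)}, {\rm(H2)} and let $|C|\ge2$. Then $L_C(c^0)=0$ if and only if $C$ consists of three vortices of one sign $\sigma$ and one of the opposite sign. In that case $L_C(c^t)=3ts_\sigma$. Moreover $L_C(c^t)\ne0$ for every such subset $C$, resonant or not, when $0<t\le N^{-2}$.
\end{lemma}

\begin{proof}
If $C$ has $p$ positive and $q$ negative vortices, then $2L_C(c^0)=(p-q)^2-(p+q)$. With $m=p-q$, this vanishes exactly when
$$(p,q)=\Big(\frac{m(m+1)}2,\frac{m(m-1)}2\Big).$$
The condition $|C|\ge2$ forces $|m|\ge2$. If $|m|\ge3$, then $\max\{p,q\}\ge6$ and $\min\{p,q\}\ge3$, against (H1). This leaves $(3,1)$ and $(1,3)$, for which $L_C(c^t)=3(1+ts_\sigma)-3$. For every other $C$ the number $L_C(c^0)$ is a nonzero integer, while $|L_C(c^t)-L_C(c^0)|\le t\binom N2<1$.
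\end{proof}

The next two results carry the whole argument.

\begin{proposition}\label{prop:minmax}
Assume {\rm(H1)--(H3)} and let $0<t\le N^{-2}$. Every $F\in C^2(\F)$ which coincides with $H_t$ outside a compact subset of $\F$ has a critical point.
\end{proposition}

\begin{proposition}\label{prop:compact}
Assume {\rm(H1)} and {\rm(H2)}. There are $t_0\in(0,N^{-2}]$ and a compact set $\mathcal K\subset\F$ which contains all critical points of $H_t$ for all $t\in[0,t_0]$.
\end{proposition}

We shall use the following standard facts. The function $G$ is symmetric, and smooth on $\Sigma\times\Sigma$ off the diagonal. Near an interior point, in an isothermal chart with $g=e^{2\varphi}|dz|^2$,
\begin{equation}\label{Gint}
G(z,w)=-\frac1{2\pi}\log|z-w|+k(z,w),\qquad R(z)=k(z,z)+\frac{\varphi(z)}{2\pi},
\end{equation}
where $k$ is smooth and symmetric, and
\begin{equation}\label{lapl}
\Delta_zk(z,w)=\theta e^{2\varphi(z)},\qquad\Delta\varphi=-Ke^{2\varphi}.
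\end{equation}
Near a boundary point there is a smooth isothermal chart onto a half-disc in $\{\operatorname{Im}z\ge0\}$, with $\partial\Sigma$ on the real axis. Reflection to the double of $\Sigma$ gives
\begin{equation}\label{Gbd}
G(z,w)=\frac1{2\pi}\log\frac{|z-\bar w|}{|z-w|}+\tilde k(z,w),\qquad
R(z)=\frac{\log(2\operatorname{Im}z)+\varphi(z)}{2\pi}+\tilde k(z,z),
\end{equation}
with $\tilde k$ smooth up to the boundary. In particular $R$ is bounded above.

\section{Existence results for the weighted Hamiltonian}\label{sec:general}

\begin{theorem}\label{thm:general}
Assume {\rm(H1)--(H3)}. Then the set $\mathcal C$ of critical points of $H$ is nonempty, compact and stable.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:compact}, $\mathcal C$ is a closed subset of $\mathcal K$, hence compact. By Proposition \ref{prop:minmax}, $H_t$ has a critical point for $0<t\le t_0$, and it lies in $\mathcal K$. Since $H_t\to H$ in $C^1_{\rm loc}(\F)$, the critical points of $H_t$ accumulate only at $\mathcal C$ as $t\to0$. Thus $\mathcal C\ne\emptyset$.

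To prove stability, take open sets with $\mathcal C\subset\mathcal V\Subset\mathcal U\Subset\F$ and a function $\eta\in C_c^\infty(\mathcal U)$ equal to $1$ on $\mathcal V$. On $\overline{\mathcal U}\setminus\mathcal V$ we have $|\nabla H|\ge m_0>0$. Let $F$ be smooth, and put
$$\tilde F=H_t+\eta\,(F-H_t).$$
If $t>0$ and $\|F-H\|_{C^1(\overline{\mathcal U})}$ are small enough, then all critical points of $H_t$ lie in $\mathcal V$, and $|\nabla\tilde F-\nabla H|<m_0$ on $\overline{\mathcal U}$. So $\tilde F$ has no critical point outside $\mathcal V$. It has one by Proposition \ref{prop:minmax}, and $\tilde F=F$ on $\mathcal V$. If $F$ is only of class $C^1$, approximation gives a critical point in $\overline{\mathcal V}\subset\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:curved} and \ref{thm:rot}]
In both theorems (H1) and (H3) hold and $\theta(a-b)=0$. In Theorem \ref{thm:curved} we take $V_\pm=0$, so $\kappa_\pm=-K/2\pi$. In Theorem \ref{thm:rot} we take $\Sigma=\overline\Omega$ and $V_\pm=\pm2\psi_0$, so $\kappa_\pm=\pm2\Delta\psi_0$. Hence (H2) holds and Theorem \ref{thm:general} applies.
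\end{proof}

\section{The min-max scheme}\label{sec:minmax}

Fix $0<t\le N^{-2}$. Let $T^d=(S^1)^d$, and let $\operatorname{dist}$ denote the Riemannian distance on $\Sigma^N$. We shall establish three properties.
\begin{enumerate}
\item[(P1)] For some $d\ge1$ there are continuous maps $\gamma:T^d\to\F$ and $\mu:\F\to T^d$ with $\deg(\mu\circ\gamma)\ne0$.
\item[(P2)] $H_t$ is bounded above on some fibre $\mathcal L$ of $\mu$.
\item[(P3)] For every $x^*\in\Sigma^N\setminus\F$ there is $c>0$ such that $|\nabla H_t(x)|\ge c/\operatorname{dist}(x,x^*)$ for all $x\in\F$ near $x^*$.
\end{enumerate}
They imply Proposition \ref{prop:minmax} by the flow argument of \cite{ABF,Ku}, which we recall.

\begin{proof}[Proof of Proposition \ref{prop:minmax}]
The function $F$ also satisfies (P2) and (P3). Suppose that it has no critical point. Let $x(s)$, $0\le s<S$, be a maximal solution of $\dot x=\nabla F(x)$. We claim that $F(x(s))\to+\infty$ as $s\to S$.

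Otherwise $\int_0^S|\dot x|^2ds<\infty$. If $S=\infty$, there are $s_n$ with $\nabla F(x(s_n))\to0$ and $x(s_n)\to x^*\in\Sigma^N$. By (P3), $x^*\in\F$, so $x^*$ is critical, a contradiction. If $S<\infty$, the trajectory has finite length, so it converges to some $x^*$, and $x^*\notin\F$ by maximality. Then (P3) gives, for almost every $s$ near $S$,
$$\frac d{ds}F(x(s))=|\nabla F|\,|\dot x|\ge-c\,\frac d{ds}\log\operatorname{dist}(x(s),x^*).$$
Hence $F(x(s))\to+\infty$, again a contradiction. The claim follows.

Choose $M$ larger than $\sup_{\mathcal L}F$ and $\max F\circ\gamma$. Every point of $\gamma(T^d)$ reaches the level $M$ under the flow, at a time which depends continuously on the point. So $\gamma$ is homotopic in $\F$ to a map $\gamma_1$ with $F\circ\gamma_1=M$. By (P1) the map $\mu\circ\gamma_1$ is onto. Thus $\gamma_1$ meets $\mathcal L$, against the choice of $M$.
\end{proof}

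\subsection{Definition of $\gamma$, $\mu$, $\mathcal L$, and proof of (P1)}
The construction depends on the topology of $\Sigma$.

\smallskip\noindent\textbf{Case I: $\Sigma$ is neither a disc nor a sphere.}
Then $H^1(\Sigma;\mathbb Z)\ne0$. Hence there are a continuous map $\rho:\Sigma\to S^1$ and a simple closed curve in the interior of $\Sigma$ on which $\rho$ has nonzero degree. Take $N$ disjoint parallel copies of this curve, and let $\gamma:T^N\to\F$ parametrize their product. With $\mu(x)=(\rho(x_1),\dots,\rho(x_N))$, property (P1) holds. We let $\mathcal L$ be the fibre over a point of $T^N$ with pairwise distinct coordinates.

\smallskip
In the other two cases (H3) allows us to label the vortices so that $\G_{j+1}=-\G_j$. We write $\langle z\rangle=z/|z|$ for $z\in\mathbb C\setminus\{0\}$.

\smallskip\noindent\textbf{Case II: $\Sigma$ is a disc.}
Identify $\Sigma$ conformally with the closed unit disc, and set
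$$\mu(z)=\big(\langle z_{j+1}-z_j\rangle\big)_{1\le j\le N-1}\in T^{N-1}.$$
For $\omega\in T^{N-1}$ define $\gamma(\omega)$ by
\begin{equation}\label{planet}
z_1=0,\qquad z_{j+1}=z_j+3^{-j}\omega_j.
\end{equation}
These points are distinct and lie in $\{|z|<1/2\}$, and $\mu\circ\gamma$ is the identity. We take $\mathcal L=\mu^{-1}(1,\dots,1)$. On $\mathcal L$ the points $z_1,\dots,z_N$ lie on a line, in this order.

\smallskip\noindent\textbf{Case III: $\Sigma$ is a sphere.}
Here $N\ge4$ is even. Identify $\Sigma$ conformally with $S^2=\mathbb C\cup\{\infty\}$. Given $x\in\F$, choose a M\"obius map sending $x_N$ to $\infty$, and let $z_j$ be the image of $x_j$. Set
$$\mu(x)=\Big(\Big\langle\frac{z_{j+1}-z_j}{z_2-z_1}\Big\rangle\Big)_{2\le j\le N-2}\in T^{N-3}.$$
The quotients are invariant under affine maps, so $\mu$ is well defined and continuous. Define $\gamma(\omega_2,\dots,\omega_{N-2})$ by $x_N=\infty$ and by \eqref{planet} for $j\le N-2$, with $\omega_1=1$. Again $\mu\circ\gamma$ is the identity, and we take $\mathcal L=\mu^{-1}(1,\dots,1)$. On $\mathcal L$ the points $x_1,\dots,x_N$ lie on a round circle, in this cyclic order.

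\subsection{Proof of (P2)}
In Case I the points of a configuration in $\mathcal L$ belong to $N$ fixed disjoint compact sets. The terms $G(x_i,x_j)$ are therefore bounded. Since $R$ is bounded above, (P2) follows.

In Cases II and III let $r_{ij}\le2$ be the Euclidean distance between $x_i$ and $x_j$, in the unit disc or in $S^2\subset\mathbb R^3$. We first show that on $\F$
\begin{equation}\label{upper}
2\pi H_t(x)\le\sum_{i\ne j}(\G_i\G_j+t)\log\frac2{r_{ij}}+O(1).
\end{equation}
On the sphere this is immediate, because $2\pi G(x_i,x_j)=\log(2/r_{ij})+O(1)$ and $c^t_{ij}\le\G_i\G_j+t$. On the disc,
$$0\le2\pi G(z_i,z_j)=\log\frac{|1-z_i\bar z_j|}{r_{ij}}\le\log\frac2{r_{ij}},\qquad2\pi R(z)=\log(1-|z|^2)+O(1).$$
So \eqref{upper} follows from
$$\sum_{i,j=1}^N\G_i\G_j\log|1-z_i\bar z_j|=-\sum_{m\ge1}\frac1m\Big|\sum_i\G_iz_i^m\Big|^2\le0.$$

Now let $x\in\mathcal L$. Call \emph{gap} the segment or arc between two consecutive points. In Case II let $u_{ij}$ be the length of the longest gap between $x_i$ and $x_j$. In Case III compute this length for each of the two arcs joining $x_i$ to $x_j$, and let $u_{ij}$ be the smaller value. In both cases
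$$0<u_{ij}\le2\pi,\qquad\frac2\pi u_{ij}\le r_{ij}\le Nu_{ij}.$$
Consequently
$$\pi H_t(x)\le\sum_{i<j}(\G_i\G_j+t)\log\frac{2\pi}{u_{ij}}+O(1)
=\int_0^{2\pi}\sum_{i<j,\ u_{ij}<r}(\G_i\G_j+t)\,\frac{dr}r+O(1).$$
We have $u_{ij}<r$ exactly when $x_i$ and $x_j$ are joined by a chain of gaps shorter than $r$. This is an equivalence relation, and each class consists of consecutive points, whose signs alternate. A class of $\ell\ge2$ points contributes
$$-\lfloor\ell/2\rfloor+t\binom\ell2\le0$$
to the sum under the integral. This proves (P2).

\subsection{Proof of (P3)}
Let $x^*\in\Sigma^N\setminus\F$. For $p\in\Sigma$ put $C=\{i\mid x_i^*=p\}$. We may choose $p$ so that either $p\in\partial\Sigma$ and $C\ne\emptyset$, or $p$ is interior and $|C|\ge2$. Take a chart as in \eqref{Gbd} or \eqref{Gint}, centred at $p$, and let $z_i$ be the coordinate of $x_i$ for $i\in C$. We write $\nabla_i$ for the Euclidean gradient in $z_i$, and $\partial_i=\partial/\partial z_i$. The estimates in this subsection are uniform in $t\in[0,1]$.

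\smallskip\noindent\emph{Clusters at the boundary.}
The logarithmic part of $G$ in \eqref{Gbd} is invariant under dilations, and $z\cdot\nabla\log\operatorname{Im}z=1$. All other terms of $H_t$ have bounded gradient in $z_i$, $i\in C$, near $x^*$. Therefore
\begin{equation}\label{bdid}
\sum_{i\in C}z_i\cdot\nabla_iH_t(x)=\frac{|C|}{2\pi}+O\big(\max_{i\in C}|z_i|\big).
\end{equation}

\smallskip\noindent\emph{Clusters in the interior.}
Up to terms which do not depend on $(z_i)_{i\in C}$, formula \eqref{Gint} gives
$$H_t=-\frac1\pi\sum_{i,j\in C,\ i<j}c^t_{ij}\log|z_i-z_j|+U,$$
where
\begin{equation}\label{U}
U=\sum_{i\in C}\Big[\frac{\varphi(z_i)}{2\pi}+V_{\G_i}(z_i)+k(z_i,z_i)+2\sum_{l\notin C}c^t_{il}G(z_i,x_l)\Big]+\sum_{i,j\in C,\ i\ne j}c^t_{ij}k(z_i,z_j).
\end{equation}
Near $x^*$, the function $U$ and its derivatives of order at most two in $(z_i)_{i\in C}$ are continuous in $(x,t)$. We have
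$$2\pi\,\partial_iH_t=-\sum_{j\in C,\ j\ne i}\frac{c^t_{ij}}{z_i-z_j}+2\pi\,\partial_iU.$$
Choose any centre $z_0\in\mathbb C$ and put $\zeta_i=z_i-z_0$. Multiplying by $\zeta_i^m$ and summing over $C$, we obtain for $m\ge1$
\begin{equation}\label{moment}
\sum_{i,j\in C,\ i<j}c^t_{ij}\,\frac{\zeta_i^m-\zeta_j^m}{\zeta_i-\zeta_j}=2\pi\sum_{i\in C}\zeta_i^m\,\big(\partial_iU-\partial_iH_t\big).
\end{equation}
For $m=1$ and $z_0=0$, the real part of this identity is
\begin{equation}\label{intid}
\sum_{i\in C}z_i\cdot\nabla_iH_t(x)=-\frac{L_C(c^t)}\pi+O\big(\max_{i\in C}|z_i|\big).
\end{equation}

The left hand sides of \eqref{bdid} and \eqref{intid} are $O\big(|\nabla H_t(x)|\operatorname{dist}(x,x^*)\big)$. For $0<t\le N^{-2}$, the right hand sides have nonzero limits as $x\to x^*$, by Lemma \ref{lem:res}. This proves (P3).

\subsection{Proof of Proposition \ref{prop:compact}}
Suppose that the statement is false. Then there are $t_n\ge0$ with $t_n\to0$, and critical points $x^n$ of $H_{t_n}$, such that $x^n\to x^*\in\Sigma^N\setminus\F$.

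Choose $p$ and $C$ as above. By \eqref{bdid} the point $p$ is interior, and by \eqref{intid} we have $L_C(c^0)=0$. By Lemma \ref{lem:res} we may relabel so that
$$C=\{1,2,3,4\},\qquad\G_1=\G_2=\G_3=\sigma,\qquad\G_4=-\sigma.$$
Let $U_n(z_1,\dots,z_4)$ be the function \eqref{U} with $t=t_n$ and $x_l=x_l^n$ for $l\notin C$. It is symmetric in $z_1,z_2,z_3$. As $n\to\infty$ it converges in $C^2$, near the origin, to the function $U_*$ which corresponds to $t=0$ and $x_l=x_l^*$.

We omit the index $n$ from the coordinates, and use \eqref{moment} with centre $z_0=z_4$. Thus $\zeta_4=0$. Put
$$\e=\max_i|\zeta_i|>0,\qquad P_m=\zeta_1^m+\zeta_2^m+\zeta_3^m,\qquad\lambda=1+t_ns_\sigma,\qquad y=(z_4,z_4,z_4,z_4).$$
Then $\e\to0$ and $\lambda\to1$.

\smallskip\noindent STEP 1. \emph{We have $P_1=O(\e^3)$ and $P_2=O(\e^3)$.}

For $m=2$ and $m=3$, identity \eqref{moment} reads
\begin{align}
(2\lambda-1)P_1&=2\pi\sum_{i=1}^3\zeta_i^2\,\partial_iU_n(z),\label{m2}\\
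\frac{3\lambda-2}2P_2+\frac\lambda2P_1^2&=2\pi\sum_{i=1}^3\zeta_i^3\,\partial_iU_n(z).\label{m3}
\end{align}
In \eqref{m3} we used $\zeta_1\zeta_2+\zeta_1\zeta_3+\zeta_2\zeta_3=(P_1^2-P_2)/2$. From \eqref{m2} we get $P_1=O(\e^2)$, and then \eqref{m3} gives $P_2=O(\e^3)$. By symmetry,
$$\partial_iU_n(z)=\partial_1U_n(y)+O(\e)\qquad\text{for }i=1,2,3.$$
Hence the right hand side of \eqref{m2} equals $2\pi P_2\,\partial_1U_n(y)+O(\e^3)$, and so $P_1=O(\e^3)$.

\smallskip\noindent STEP 2. \emph{Second order expansion of the dilation identity.}

For $m=1$, the real part of \eqref{moment} and Lemma \ref{lem:res} give
\begin{equation}\label{m1}
3t_ns_\sigma=\pi\sum_{i=1}^3\zeta_i\cdot\nabla_iU_n(z).
\end{equation}
Regard $\zeta_i$ and $P_1$ as vectors of $\mathbb R^2$. Let $A_n$ and $B_n$ be the $2\times2$ blocks $\nabla_1\nabla_1U_n(y)$ and $\nabla_1\nabla_2U_n(y)$ of the Hessian. By symmetry, $\nabla_i\nabla_iU_n(y)=A_n$ and $\nabla_i\nabla_jU_n(y)=B_n$ for all distinct $i,j\le3$; in particular $B_n$ is symmetric. Since $U_n\to U_*$ in $C^2$, Taylor's formula yields
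$$\sum_{i=1}^3\zeta_i\cdot\nabla_iU_n(z)=P_1\cdot\nabla_1U_n(y)+B_n[P_1,P_1]+\sum_{i=1}^3(A_n-B_n)[\zeta_i,\zeta_i]+o(\e^2).$$
Every real symmetric $2\times2$ matrix $M$ satisfies
$$M[\zeta,\zeta]=\tfrac12(\operatorname{tr}M)|\zeta|^2+\operatorname{Re}(\beta\zeta^2)$$
for some $\beta\in\mathbb C$ depending linearly on $M$. By Step 1, all terms containing $P_1$ or $P_2$ are $O(\e^3)$. Therefore
\begin{equation}\label{exp}
\sum_{i=1}^3\zeta_i\cdot\nabla_iU_n(z)=\frac12\big(\operatorname{tr}(A_*-B_*)+o(1)\big)\sum_{i=1}^3|\zeta_i|^2,
\end{equation}
where $A_*$ and $B_*$ are the corresponding blocks of $U_*$ at the origin.

\smallskip\noindent STEP 3. \emph{Computation of the trace and conclusion.}

We can write
$$U_*=\sum_{i\in C}f_i(z_i)+\sum_{i,j\in C}\G_i\G_jk(z_i,z_j),\qquad f_i=\frac\varphi{2\pi}+V_{\G_i}+2\G_i\sum_{l\notin C}\G_lG(\cdot,x_l^*),$$
where the double sum includes $i=j$. Denote by $k_{zz}$ and $k_{zw}$ the Hessian blocks of $k$ at $(0,0)$. Since $k$ is symmetric,
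$$A_*=\nabla^2f_1(0)+2\sigma\Big(\sum_{j\in C}\G_j\Big)k_{zz}+2k_{zw},\qquad B_*=2k_{zw}.$$
We now use \eqref{lapl}, together with $\Delta_gG(\cdot,x_l^*)=\theta$ near $p$, and find
$$\operatorname{tr}(A_*-B_*)=e^{2\varphi(0)}\Big[-\frac{K(p)}{2\pi}+\Delta_gV_\sigma(p)+2\sigma\theta\sum_{l=1}^N\G_l\Big]=e^{2\varphi(0)}\kappa_\sigma(p).$$
Combining this with \eqref{m1} and \eqref{exp}, we arrive at
\begin{equation}\label{key}
3t_ns_\sigma=\frac\pi2e^{2\varphi(0)}\big(\kappa_\sigma(p)+o(1)\big)\sum_{i=1}^3|\zeta_i|^2.
\end{equation}
Multiply by $s_\sigma=-\operatorname{sign}\kappa_\sigma(p)$. The left hand side becomes $3t_n\ge0$, while the right hand side becomes strictly negative for large $n$. This contradiction proves Proposition \ref{prop:compact}.\qed

\begin{remark}\label{rem:eleven}
For $N\ge11$ alternating vortices there are resonant sets of type $(6,3)$. Such a set can split into two small quadruples and one antivortex, which together look like strengths $2,2,-1$ at the points $1,-1,0$. This is a planar equilibrium with $\sum\G_iz_i^2\ne0$. Step 1 has no analogue for it, so the traceless part of the Hessian would enter \eqref{key} with no definite sign. In a planar domain with $V_\pm=0$ the argument fails instead because $\kappa_\pm\equiv0$.
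\end{remark}

\section{More existence results}\label{sec:more}

A continuous vector field on $\F$ with compact zero set has a total Poincar\'e--Hopf index. This index is invariant under homotopies whose zeros stay in a fixed compact set. To compute it for $\nabla H$, we go around the resonances through complex coefficients. A similar count for products of powers of linear functions is due to Varchenko \cite{Va}.

\begin{theorem}\label{thm:index}
Let $\Sigma$ be closed, with Euler characteristic $\chi$, and assume {\rm(H1)} and {\rm(H2)}. Then the total index of $\nabla H$ is $\chi(\chi-1)\cdots(\chi-N+1)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:compact}, the fields $\nabla H$ and $\nabla H_{t_0}$ have the same index. Let $J$ be the rotation by a right angle in $T\Sigma$. For complex coefficients $c=(c_{ij})_{i\ne j}$ with $c_{ij}=c_{ji}$, define a vector field $X^c$ on $\F$ by
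$$X^c_i=\nabla(R+V_{\G_i})(x_i)+2\sum_{j\ne i}\big(\operatorname{Re}c_{ij}+(\operatorname{Im}c_{ij})J\big)\nabla_xG(x_i,x_j).$$
Then $X^{c^{t_0}}=\nabla H_{t_0}$.

The set $\mathcal Z=\{c\mid L_C(c)\ne0\text{ for all }|C|\ge2\}$ is the complement of finitely many complex hyperplanes, so it is path connected. By Lemma \ref{lem:res} it contains $c^{t_0}$. Join $c^{t_0}$ to $c\equiv1$ by a path in $\mathcal Z$.

We claim that the zeros of $X^c$ stay in a compact subset of $\F$ along this path. Otherwise there are $c^n\to c\in\mathcal Z$ and zeros $x^n$ of $X^{c^n}$ for which a cluster $C$, with $|C|\ge2$, collapses to a point. In an oriented isothermal chart centred at that point, $J$ is multiplication by the imaginary unit, and \eqref{Gint} gives
$$\sum_{j\in C,\ j\ne i}\frac{c^n_{ij}}{\bar z_i-\bar z_j}=O(1),\qquad i\in C.$$
Multiplying by $\bar z_i$ and summing, we get $L_C(c^n)\to0$, against $c\in\mathcal Z$.

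For $c\equiv1$ the field $X^c$ is the gradient of a function which tends to $+\infty$ at collisions and has a compact critical set. A high sublevel of this function is a compact deformation retract of $\F$, and the gradient points outwards on its boundary. By the Poincar\'e--Hopf theorem the index equals $\chi(\F)$. Finally, forgetting the last point of a configuration of $j+1$ points is a fibration whose fibre is $\Sigma$ minus $j$ points \cite{FN}. Hence $\chi(\F)=\prod_{j=0}^{N-1}(\chi-j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Apply Theorem \ref{thm:index} with $a=b=n$ and $V_\pm=0$. Each nondegenerate critical point has index $\pm1$. The $(n!)^2$ relabellings of equal vortices act freely on $\F$ and preserve $H_{KR}$, which gives the lower bound.
\end{proof}

\end{document}
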